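\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\EE{{\rm E}}
\def\RR{{\rm R}}
\def\H{{\rm H}}
\def\T{{\cal T}}
\def\O{{\cal O}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\m{{\mathfrak m}}
\def\ov{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the $\EE_8$ embedding theorem\\
for del Pezzo surfaces of degree $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\section*{Introduction}

Let $X$ be a split del Pezzo surface of degree 1 over a field of
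characteristic zero, with universal torsor $f:\T\to X$. Let $\g$ be the
Lie algebra of the split group $G$ of type $\EE_8$, and let
$(G/P)_a\subset\g$ be the affine cone over the closed orbit
$G/P\subset\P(\g)$. The scalars and a split maximal torus $H\subset G$
generate a torus $T\subset\GL(\g)$, which can be identified with the
N\'eron--Severi torus of $X$. A theorem of Serganova and Skorobogatov
\cite[Thm.~5.3]{SS} says that $\T$ has a $T$-equivariant closed embedding
into the set $(G/P)_a^{\rm sf}$ of stable points with trivial stabiliser,
such that the 240 root coordinates vanish exactly over the 240 exceptional
curves of $X$. We give a short proof of this theorem. It also finds all
such embeddings: they form a dense open subset of $\G_m\times C$, where
$C$ is the cone over the closed orbit of $\EE_7$ in $\P^{55}$.

Embeddings of this kind were conjectured by Batyrev. For degrees 2 to 5,
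see Derenthal \cite{D}, Serganova and Skorobogatov \cite{I}, and the
references there. Zhgoon \cite{Zh} treated sufficiently general surfaces
of degree 1 over an algebraically closed field. The proofs in
\cite{I,SS,Zh} go by induction on the degree, and recognise a quotient of
a part of $G/P$ as a blow-up. One must then show that no root coordinate
vanishes identically on the resulting torsor. In \cite{SS} this is done
separately for each graded component of $\g$, with the help of the quartic
invariant of $\EE_7$ and a further restriction to $\EE_6$.

We consider instead the variety $S$ of {\it all} equivariant maps
$\T\to(G/P)_a$, however degenerate. Let $S_\omega\subset S$ be the open
set of maps whose coordinate at the root $\omega$ is not identically zero.
One computation of orders of vanishing shows that
$S_\omega\simeq\G_m\times C$. Thus $S_\omega$ is irreducible, and the same
computation shows that it meets $S_\beta$ when the curves attached to
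$\omega$ and $\beta$ are disjoint. The graph of disjointness is connected,
so all 240 sets $S_\omega$ have a common point. Any such point is an
embedding, as one sees by contracting $X$ to a toric surface. This
argument needs neither the theorem in higher degrees, nor the blow-up
theorems of \cite{SS}, nor the invariant theory of $\EE_7$.

Some ingredients are borrowed. The expression $\exp(x+sw)v$ used below,
with $x$ rescaled to take a value in $C$ at the blown-up point and $s$ an
anticanonical section prescribed there to first order, comes from
\cite[Thm.~2.1, Prop.~4.5]{SS}. The proof of Lemma \ref{cone} follows that
of \cite[Lemma 1.2]{SS}. In degrees at least 2 the variety of embeddings
was studied in \cite[Section 2]{II}, where its irreducibility is deduced
from the inductive construction. Equivariant maps $\T\to\g$ are the
sections of a vector bundle on $X$ considered by Leung and Zhang
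\cite{LZ}. No result of these papers is used in our proofs.

Section \ref{one} contains the little we need about $\g$. In Section
\ref{two} we describe the sets $S_\omega$ and show that they intersect.
The embedding theorem, Theorem \ref{main}, is deduced in Section
\ref{three}.

\section{The grading defined by a root} \label{one}

The ground field $k$ has characteristic $0$, and $\ov k$ is its algebraic
closure.

Let $\RR$ be the root system of $(G,H)$, with $(\beta,\beta)=2$ for
$\beta\in\RR$. We write $\g^\beta$ for the root spaces and $\g^0=\h$ for
the Lie algebra of $H$. Every root is the highest root for some choice of
positive roots, so $(G/P)_a\setminus\{0\}$ is the $G$-orbit of any
non-zero root vector.

Fix $\omega\in\RR$, and let $\g_i$ be the sum of the $\g^\beta$,
$\beta\in\RR\cup\{0\}$, with $(\beta,\omega)=i$. Then
$$\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad
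\g_2=\g^\omega=kv,\qquad \g_{-2}=\g^{-\omega}=kw,$$
where we scale $w$ so that $z=[v,w]$ acts on $\g_i$ as multiplication by
$i$. The components of a vector $\phi$ in $\g^\beta$ and in $\g_i$ are
denoted by $\phi^\beta$ and $\phi_i$, respectively. By the representation
theory of $\mathfrak{sl}_2$, the map $y\mapsto[y,v]$ is an isomorphism
$\g_{-1}\to\g_1$. Let $G_0\subset G$ be the Levi subgroup with Lie algebra
$\g_0$. Its Weyl group has type $\EE_7$ and is transitive on the 56 roots
of $\g_1$.

The open Bruhat cell of $G/P$ is given by $\phi_2\neq0$. Hence, for any
field $F\supset k$, the $F$-points $\phi$ of $(G/P)_a$ with $\phi_2=v$ are
precisely the vectors
\begin{equation}
\phi=\exp(x+sw)v,\qquad x\in\g_{-1}\otimes F,\quad s\in F. \label{cell}
\end{equation}
If $\kappa$ is the Killing form, then such a vector satisfies
\begin{equation}
\phi_1=[x,v],\qquad \phi_0=\tfrac12[x,[x,v]]-sz,\qquad
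s=-\kappa(z,\phi^0)/\kappa(z,z). \label{comp}
\end{equation}
The last formula holds because $z$ is orthogonal to the root spaces and
$\kappa(z,[x,[x,v]])=-\kappa(x,[x,v])=0$.

Define the closed cone
$$C=\{y\in\g_{-1}\ |\ [y,[y,v]]=0\}.$$
For $y\in C$ we have $\exp(y)v=v+[y,v]$. Since $[w,y]=0$, $[w,v]=-z$,
$[w,z]=2w$ and $[w,[y,v]]=-y$, it follows that
\begin{equation}
\exp(y+cw)v=v+[y,v]-cz-cy-c^2w,\qquad y\in C,\quad c\in F. \label{short}
\end{equation}

\begin{lem} \label{cone}
The cone $C$ contains the root vectors of $\g_{-1}$. It is geometrically
irreducible, and $C(k)$ is Zariski dense in $C$.
\end{lem}
{\em Proof} If $\gamma$ is a root of $\g_{-1}$, then $\omega+2\gamma$ has
square $6$ and so is not a weight of $\g$. Thus $\g^\gamma\subset C$.

Now work over $\ov k$. If $y\in C$, then $t\exp(y/t)v=tv+[y,v]$ lies in
$(G/P)_a$ for all $t\neq0$, hence also for $t=0$. Thus $y\mapsto[y,v]$
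embeds $\P(C)$ into $Z=G/P\cap\P(\g_1)$, equivariantly for $G_0$. At a
non-zero point $u$ of $(G/P)_a\cap\g_1$ the tangent space to this
intersection is $[\g,u]\cap\g_1=[\g_0,u]$, which is the tangent space to
$G_0u$. So all $G_0$-orbits in $Z$ are open, and therefore closed. By
Borel's fixed point theorem each of them contains an $H$-fixed point, that
is, a root line. These lines are conjugate under $G_0$, so $Z$ is a single
orbit. Hence so is $\P(C)$, and $C$ is the closure of the $G_0$-orbit of a
root vector. The lemma follows, as $G_0$ is connected and $G_0(k)$ is
dense in $G_0$. QED

\section{Equivariant maps from the universal torsor} \label{two}

Let $X$ be a del Pezzo surface obtained by blowing up eight $k$-points of
$\P^2_k$, and let $F=k(X)$. We use the following classical facts
\cite[Ch.~4]{M}. The class $-K_X$ is ample, $(K_X.K_X)=1$, and
$\dim\H^0(X,-K_X)=2$. There is an orthogonal decomposition
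$\Pic X=\Z K_X\oplus Q(\RR)$, where the intersection form on the root
lattice $Q(\RR)=\hat H$ is $-(\ ,\ )$. Put
$$\chi_\beta=-K_X+\beta,\qquad \beta\in\RR\cup\{0\},\qquad
\text{so that}\quad(\chi_\beta.\chi_\gamma)=1-(\beta,\gamma).$$
For $\beta\in\RR$ the only effective divisor of class $\chi_\beta$ is an
exceptional curve $\ell_\beta$, and every exceptional curve arises in this
way. We call two roots $\beta$, $\gamma$ {\it adjacent} if
$(\beta,\gamma)=1$, that is, if $\ell_\beta$ and $\ell_\gamma$ are
disjoint.

Identify the character group of $T=\G_m\times H$ with $\Pic X$ in such a
way that $T$ acts on $\g^\beta$ by $\chi_\beta$. Since $T$ is split, the
universal torsor $f:\T\to X$ is unique up to isomorphism. For any
homomorphism $D:\Pic X\to\Div X$ such that $D(\chi)$ has class $\chi$, we
have
\begin{equation}
\T\simeq\Spec_X\bigoplus_{\chi\in\Pic X}\O_X(D(\chi)). \label{model}
\end{equation}
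In this model the regular functions $u$ on $\T$ with $u(tp)=\chi(t)u(p)$
for $t\in T$ become the elements of
$$L(\chi)=\H^0(X,\O_X(D(\chi)))\subset F.$$

Let $\Gamma$ be the finite-dimensional vector space of $T$-equivariant
morphisms $\phi:\T\to\g$, regarded as an affine space over $k$. Define a
reduced closed subvariety $S\subset\Gamma$ and its open subsets by
$$S=\{\phi\ |\ \phi(\T)\subset(G/P)_a\},\qquad
S_\beta=\{\phi\in S\ |\ \phi^\beta\neq0\},\qquad
S^\times=\bigcap_{\beta\in\RR}S_\beta.$$
These definitions do not involve $D$. A choice of $D$ gives an
identification
\begin{equation}
\Gamma=\bigoplus_{\beta\in\RR\cup\{0\}}\g^\beta\otimes L(\chi_\beta)
\ \subset\ \g\otimes F, \label{Gamma}
\end{equation}
which is evaluation at an $F$-point of the generic fibre of $f$. As
$(G/P)_a$ is closed and $T$-invariant, $\phi\in\Gamma$ lies in $S$ if and
only if the corresponding vector of $\g\otimes F$ is an $F$-point of
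$(G/P)_a$.

\begin{prop} \label{chart}
Let $\omega$ be any root, and let $C$ be the cone attached to it in
Section {\rm\ref{one}}. Then $S_\omega\simeq\G_m\times C$ over $k$, and
$S_\omega$ meets $S_\beta$ for every root $\beta$ adjacent to $\omega$.
\end{prop}
{\em Proof} Let $\sigma:X\to X'$ contract $\ell=\ell_\omega$ to a point
$M$. Let $\m$ be the maximal ideal of $\O_{X',M}\subset F$, and let $\ord$
be the order of vanishing along $\ell$. An element of $\O_{X',M}$ has
order at least $n$ exactly when it lies in $\m^n$. The order of a vector
of $\g\otimes F$ is the least order of its coordinates in a basis of $\g$.

We have $\Pic X=\sigma^*\Pic X'\oplus\Z\chi_\omega$. Choose $D$ so that
$D(\chi_\omega)=\ell$, and so that the support of $D(\chi)$ is disjoint
from $\ell$ for $\chi\in\sigma^*\Pic X'$. Then $D(\chi_\beta)$ coincides
with $((\beta,\omega)-1)\ell$ in a neighbourhood of $\ell$. Put
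$L^\circ(\chi)=\H^0(X\setminus\ell,\O_X(D(\chi)))$. By (\ref{Gamma}), a
vector $\phi\in\g\otimes F$ belongs to $\Gamma$ if and only if

\smallskip

(a) $\phi^\beta\in\g^\beta\otimes L^\circ(\chi_\beta)$ for all
$\beta\in\RR\cup\{0\}$, and

(b) $\ord(\phi_i)\geq1-i$ for all $i$.

\smallskip

The roots adjacent to $\omega$ are the sums $\omega+\gamma$, where
$\gamma$ is a root of $\g_{-1}$. The space $L(\chi_{\omega+\gamma})$ is
spanned by a function $u_\gamma$ whose divisor
$\ell_{\omega+\gamma}-D(\chi_{\omega+\gamma})$ is disjoint from $\ell$.
Thus $u_\gamma$ is a unit at $M$, and we normalise it by $u_\gamma(M)=1$.
For $y=\sum y^\gamma\in\g_{-1}$ set
$$x(y)=\sum_\gamma u_\gamma\,y^\gamma\ \in\ \g_{-1}\otimes F.$$

The functions in $L(\chi_0)$ are regular near $\ell$ and vanish on $\ell$,
so they lie in $\m$. The resulting map
\begin{equation}
L(\chi_0)\longrightarrow\m/\m^2 \label{jet}
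\end{equation}
is an isomorphism. Indeed, both spaces have dimension 2, and a non-zero
element of the kernel would give an effective divisor of class
$\chi_0-\chi_\omega=-\omega$. There is no such divisor, because this class
is non-zero and orthogonal to the ample class $-K_X$.

Since $L(\chi_\omega)=k$, each point of $S_\omega$ has a unique scalar
multiple with $\phi_2=v$. By (\ref{cell}), (\ref{comp}) and (\ref{Gamma})
this multiple has the form
\begin{equation}
\phi=\exp\big(x(y)+sw\big)v,\qquad y\in\g_{-1},\quad s\in L(\chi_0).
\label{phi}
\end{equation}
Any vector (\ref{phi}) is an $F$-point of $(G/P)_a$, so it remains to
decide when it satisfies (a) and (b).

Condition (a) always holds. In fact $D(\chi_\omega)$ is zero on
$X\setminus\ell$, so that $u_\gamma\in L^\circ(\gamma)$ and
$s\in L^\circ(-\omega)$. As
$L^\circ(\chi)L^\circ(\chi')\subset L^\circ(\chi+\chi')$, the operator
$\ad(x(y)+sw)$ preserves the space of vectors satisfying (a), and this
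space contains $v$.

To analyse (b), put $a=x(y)-y\in\g_{-1}\otimes\m$ and define $c\in\m$ by
$$cw=sw-\tfrac12[a,y].$$
Since $w$ is central in $\g_{-1}\oplus\g_{-2}$, the Campbell--Hausdorff
formula gives
$$\phi=\exp(a)\psi,\qquad\text{where}\quad\psi=\exp(y+cw)v.$$
The operator $\ad(a)$ lowers the degree by 1 and raises the order by at
least 1. Hence $\exp(a)$ and $\exp(-a)$ preserve (b), and $\phi$ satisfies
(b) if and only if $\psi$ does. In $\psi_0=\frac12[y,[y,v]]-cz$ the first
term is constant and $c\in\m$, so $\ord(\psi_0)\geq1$ is equivalent to
$y\in C$. For $y\in C$, formula (\ref{short}) reads
$$\psi=v+[y,v]-cz-cy-c^2w.$$
The last term shows that (b) forces $\ord(c)\geq2$, and conversely
$\ord(c)\geq2$ implies (b). We conclude that $\phi\in S$ if and only if
$$y\in C\qquad\text{and}\qquad sw\equiv\tfrac12[x(y),y]\ \bmod\m^2.$$
By (\ref{jet}) the congruence has a unique solution $s=s(y)\in L(\chi_0)$,
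and $s(y)$ is a quadratic polynomial in $y$ defined over $k$.

All this remains valid over $\ov k$. Therefore
$$\G_m\times C\longrightarrow S_\omega,\qquad
(t,y)\mapsto t\exp\big(x(y)+s(y)w\big)v,$$
is a $k$-morphism, bijective on $\ov k$-points. It is an isomorphism,
since $t$ and $ty$ are recovered linearly from the components $tv$ and
$t[x(y),v]$ of degrees 2 and 1. Finally, the component in
$\g^{\omega+\gamma}$ is $tu_\gamma[y^\gamma,v]$. It is non-zero for
$y\in\g^\gamma\setminus\{0\}$, and such $y$ lies in $C$ by Lemma
\ref{cone}. QED

\begin{cor} \label{exist}
The set $S^\times$ is dense and open in each $S_\omega$, and
$S^\times(k)\neq\emptyset$.
\end{cor}
{\em Proof} By Proposition \ref{chart} and Lemma \ref{cone} the sets
$S_\omega$ are irreducible open subsets of $S$. Those attached to adjacent
roots meet, so they have the same closure. Any two non-orthogonal roots
lie in a subsystem of type ${\rm A}_2$, whose six roots form a cycle under
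adjacency. As $\RR$ is irreducible, any two roots are thus joined by a
chain of adjacent roots. So all the $S_\omega$ are dense open subsets of
one irreducible variety, and the same is true of their intersection
$S^\times$. By Lemma \ref{cone} the $k$-points are dense in
$S_\omega\simeq\G_m\times C$. QED

\section{The main theorem} \label{three}

A point of $\g$ is {\it stable} if its $H$-orbit is closed and its
stabiliser in $H$ is finite. By the Hilbert--Mumford criterion, $\xi\in\g$
is stable if and only if for each non-zero
$\lambda\in Q(\RR)\otimes{\mathbb R}$ there is a root $\beta$ with
$\xi^\beta\neq0$ and $(\lambda,\beta)>0$. Let $(G/P)_a^{\rm sf}$ be the
open set of stable points of $(G/P)_a$ whose stabiliser in $T$ is trivial.
Geometric invariant theory \cite{GIT} provides a quasi-projective quotient
$Y=T\backslash(G/P)_a^{\rm sf}$, over which $(G/P)_a^{\rm sf}$ is a
$T$-torsor.

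Fix $\phi\in S^\times(k)$. For each root $\beta$ the coordinate
$\phi^\beta$ is a non-zero function on $\T$ of weight $\chi_\beta$, that
is, a non-zero section of $\O_X(\ell_\beta)$. Hence
\begin{equation}
{\rm div}(\phi^\beta)=f^{-1}(\ell_\beta). \label{div}
\end{equation}
In the next two lemmas we may and do work over $\ov k$.

\begin{lem} \label{imm}
The morphism $\phi:\T\to\g$ is a locally closed embedding.
\end{lem}
{\em Proof} Let $p\in X$. A del Pezzo surface of degree at most 5 has two
disjoint exceptional curves, so it has one that misses a given point.
Contracting such a curve five times, we get a morphism $\pi:X\to X_6$ to a
del Pezzo surface of degree 6 which is an isomorphism near $p$. No
irreducible curve on $X$ has self-intersection less than $-1$, so $\pi$
blows up five distinct points lying on no exceptional curve of $X_6$. Let
$E_1,\ldots,E_5$ be the contracted curves, and let $E_6,\ldots,E_{11}$ be
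the inverse images of the six exceptional curves of $X_6$. These are
eleven of the curves $\ell_\beta$; denote the corresponding coordinates on
$\g$ by $\xi_1,\ldots,\xi_{11}$.

The surface $X_6$ is toric, and its boundary consists of its exceptional
curves. By Cox's construction \cite[Thm.~2.1]{Cox}, the equations of these
six curves identify the universal torsor $\T_6$ of $X_6$ with an open
subset of $\A^6$. The set $U=X\setminus(E_1\cup\ldots\cup E_5)$ contains
$p$ and is also an open subset of $X_6$. Take $D$ in (\ref{model}) to be
pulled back from $X_6$ on $\pi^*\Pic X_6$, with $D([E_i])=E_i$ for
$i\leq5$. This gives
$$f^{-1}(U)\simeq\G_m^5\times\T_6|_U,$$
where the coordinates on $\G_m^5$ are the equations of $E_1,\ldots,E_5$.
By (\ref{div}), it follows that $(\xi_1,\ldots,\xi_{11})\circ\phi$ is an
open embedding of $f^{-1}(U)$ into $\A^{11}$.

Let $V\subset\g$ be the open set $\xi_1\cdots\xi_5\neq0$. Then
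$\phi^{-1}(V)=f^{-1}(U)$, and $\phi^{-1}(V)\to V$ is a locally closed
embedding, because its composition with $V\to\A^{11}$ is one. As $p$
varies, the sets $V$ cover $\phi(\T)$. QED

\begin{lem} \label{stab}
We have $\phi(\T)\subset(G/P)_a^{\rm sf}$.
\end{lem}
{\em Proof} The torus $T$ acts freely on $\T$, and $\phi$ is equivariant
and injective, so the points of $\phi(\T)$ have trivial stabilisers. Given
$\lambda\neq0$, choose a root $\omega$ with $(\lambda,\omega)>0$. If
$\beta$ is adjacent to $\omega$, then so is the root $\omega-\beta$.
Exchanging these two roots if necessary, we can assume that
$(\lambda,\beta)>0$. The curves $\ell_\omega$ and $\ell_\beta$ are
disjoint, so by (\ref{div}) the functions $\phi^\omega$ and $\phi^\beta$
have no common zero. Thus every point of $\phi(\T)$ is stable. QED

\begin{theo} \label{main}
Let $X$ be a split del Pezzo surface of degree $1$ over a field $k$ of
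characteristic $0$. There is a closed embedding $X\hookrightarrow Y$ over
$k$ such that the inverse image of $X$ in $(G/P)_a^{\rm sf}$ is a
universal torsor $f:\T\to X$, and such that for each of the $240$ roots
$\beta$ the section of $\T$ by the hyperplane $\xi^\beta=0$ is
$f^{-1}(\ell_\beta)$, as a scheme.

The $T$-equivariant embeddings $\T\to(G/P)_a^{\rm sf}$ with this property
are exactly the $k$-points of $S^\times$, which is a dense open subset of
$\G_m\times C$.
\end{theo}
{\em Proof} By Corollary \ref{exist} the set $S^\times(k)$ is not empty;
let $\phi$ be any of its elements. By Lemma \ref{stab}, $\phi$ is an
equivariant morphism $\T\to(G/P)_a^{\rm sf}$, so it induces a morphism
$j:X\to Y$. The map $\T\to X\times_Y(G/P)_a^{\rm sf}$ is a morphism of
$T$-torsors over $X$, hence an isomorphism. Since $X$ is projective, $j$
is proper, and so is its base change $\phi:\T\to(G/P)_a^{\rm sf}$. Lemma
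\ref{imm} now shows that $\phi$ is a closed embedding, and then so is $j$,
by faithfully flat descent. The statement on hyperplane sections is
(\ref{div}).

Conversely, an equivariant embedding with these hyperplane sections has no
identically zero root coordinate, so it belongs to $S^\times(k)$. The
description of $S^\times$ is given by Proposition \ref{chart} and
Corollary \ref{exist}. QED

\medskip

\noindent{\it Remark} One also recovers the fact that
$j^*:\Pic Y\to\Pic X$ is an isomorphism. The adjoint representation of $G$
is fundamental, so $\O(1)$ generates $\Pic(G/P)$. Hence the smooth variety
$(G/P)_a\setminus\{0\}$ and its open subset $(G/P)_a^{\rm sf}$ have
trivial Picard groups. The exact sequence
$\hat T\to\Pic Y\to\Pic\,(G/P)_a^{\rm sf}$ of a torsor under a split torus
shows that $\hat T\to\Pic Y$ is surjective. Its composition with $j^*$ is
the type of $\T$, which is bijective, so both maps are bijective.

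\end{document}
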